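\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\font\cyr=wncyr10
\newcommand{\Sh}{\hbox{\cyr X}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bs}{\backslash}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Odd Jacobians and the Bruhat-Tits tree]
{A short proof of Papikian's theorem on odd Jacobians}
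\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Papikian's theorem on the deficient places, and hence
the parity of the Jacobians, of Atkin-Lehner quotients of modular curves of
$\cD$-elliptic sheaves. The parity of the genus and the obstruction to divisors
of odd degree are both read off from one computation of stabilizers in a
Bruhat-Tits tree.
\end{abstract}

\maketitle


\section{Introduction}

Consider a smooth projective geometrically irreducible curve $C$ over a global
field $F$, with genus $g$ and Jacobian $J$. A place $x$ of $F$ is
\textit{deficient} for $C$ when no $F_x$-rational divisor on $C$ has degree
$g-1$. One calls $J$ \textit{even} or \textit{odd} according as the $2$-primary
part of the Tate-Shafarevich group $\Sh(J)$, taken modulo its maximal divisible
subgroup, has square order or not. When $\Sh(J)$ is finite, its order is a square
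in the even case and twice a square in the odd case. Poonen and Stoll
\cite[\S8]{PS} proved that the distinction is a local matter:

\begin{thm}\label{thmPS}
The Jacobian $J$ is odd exactly when $C$ has an odd number of deficient places.
\end{thm}

Jordan and Livn\'e \cite{JL3} used this criterion to find odd Jacobians among the
Atkin-Lehner quotients of Shimura curves over $\Q$. Papikian \cite{Pap} carried
their method over to $\F_q(T)$, where Shimura curves are replaced by the modular
curves $X^R$ of $\cD$-elliptic sheaves. For odd $q$, and for a ramification set
$R$ made of places of even degree, he determined all deficient places of the
quotients $X^{(y)}=X^R/w_y$, $y\in R$; see \cite[Thm. 4.5]{Pap}.

His proof, the only earlier one known to us, has two independent halves. The first
excludes divisors of odd degree at the places of $R-y$. It starts from a criterion
of Jordan and Livn\'e and the edge lengths computed in \cite{PapLoc}, derives a
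presentation of a quaternion algebra, and obtains a contradiction from Hilbert
symbols and quadratic reciprocity. The second finds the parity of the genus of
$X^{(y)}$. It combines the genus formula for $X^R$ \cite{PapGenus}, a class number
formula for the fixed points of $w_y$ \cite{PapHE}, and Cornelissen's theorem
\cite{Cor} on these class numbers modulo $4$.

Here we prove the same theorem (Theorem \ref{thmMain}) without any of these
ingredients. Like \cite{Pap}, we rely on Theorem \ref{thmPS} and on the good
reduction and the uniformizations of $X^R$. We also use the classical mass
formula. The main step is Lemma \ref{lemStab}: in the group which uniformizes
$X^{(y)}$ at a place $x\in R-y$, a non-trivial vertex stabilizer has order $2$ and
fixes two or none of the adjacent edges, according to the value of a Legendre
symbol. Counting the edges of the quotient graph modulo $2$ then gives the parity
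of the genus. The count also shows that the genus can be even only when all edge
stabilizers are trivial. Since divisors of odd degree matter only when the genus
is even, the stabilized edges, which cause most of the work in \cite{Pap}, need not
be examined.

Several of the ideas we use are not new. Proposition \ref{propExist} follows
arguments in \cite{JL3} and \cite{Pap}. The use of quotient graphs, and the study
of stabilizers through traces and norms, go back to Kurihara \cite{Kur}; for
function fields see \cite{PapLoc}. Proposition \ref{propNoOdd} is an instance of
the criterion of Jordan and Livn\'e \cite[Thm. 5.2]{JL},
\cite[proof of Thm. 2]{JL3}. We prove it directly on the Drinfeld half-plane,
without integral models.


\section{Notation and terminology}

\subsection{Notation}
From now on $A=\F_q[T]$, $F=\F_q(T)$, and $\infty$ is the place with
$\ord_\infty=-\deg$ on $A$. For a place $x$ we write $F_x$, $\cO_x$, $\F_x$ for the
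completion, its ring of integers and its residue field, and
$q_x=\#\F_x=q^{\deg(x)}$. Inside an algebraic closure $F_x^\alg$, let $F_x^{(n)}$
be the unramified extension of $F_x$ of degree $n$. A place $x\neq\infty$
corresponds to a prime ideal $\fp_x=\wp_xA$ with $\wp_x$ monic, and for odd $q$
we write $\bigl(\frac{\cdot}{\fp_x}\bigr)$ for its Legendre symbol.

\subsection{Quaternion algebras}
The reduced trace and norm are denoted by $\Tr$ and $\Nr$. Let $B$ be a quaternion
algebra over $F$ whose ramified places are $\infty$ and a set $S$ of finite
places. Let $\fD$ be a maximal $A$-order in $B$, and let $\fD_1,\dots,\fD_h$ be the
left orders of representatives of its right ideal classes. The \textit{mass
formula} (see \cite{DvG}, or \cite[Thm. 1.1]{WY}) reads
\begin{equation}\label{eqMass}
\sum_{i=1}^h\frac{1}{[\fD_i^\times:\F_q^\times]}
=\frac{1}{q^2-1}\prod_{z\in S}(q_z-1).
\end{equation}

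\subsection{Graphs}\label{ssTree}
Edges are unoriented. We refer to \cite[\S II.1]{Serre} for the Bruhat-Tits tree
$\cT_x$ of $\PGL_2(F_x)$. Its vertices are the homothety classes $[L]$ of lattices
in $F_x^2$, and the $q_x+1$ edges at $[L]$ correspond to the lines in
$L\otimes\F_x$. Color the vertices black and white so that neighbors have different
colors. An element $\gamma\in\GL_2(F_x)$ preserves the colors if
$\ord_x(\det\gamma)$ is even, and exchanges them otherwise. In the second case, a
point of the geometric realization $|\cT_x|$ fixed by $\gamma$ can only be the
midpoint of an edge.

\subsection{Mumford uniformization}\label{ssMum}
The Drinfeld half-plane $\Omega_x$ is a rigid-analytic space over $F_x$ with
$\Omega_x(K)=K-F_x$ for algebraic extensions $K/F_x$. It has a
$\PGL_2(F_x)$-equivariant \textit{reduction map}
$$
\rho:\Omega_x(F_x^\alg)\to|\cT_x|,
$$
which sends $\tau$ to the class of the norm $(a,b)\mapsto|a\tau+b|$ on $F_x^2$; see
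\cite[Ch. I, \S\S1--2]{BC}. In particular $\rho(\sigma\tau)=\rho(\tau)$ for
$\sigma\in\Aut(F_x^\alg/F_x)$. The points above the midpoint of the standard edge
are those of valuation $1/2$, and $\PGL_2(F_x)$ is transitive on edges. Hence
\begin{equation}\label{eqMid}
\text{if $\rho(\tau)$ is a midpoint, then $F_x(\tau)/F_x$ has even ramification index.}
\end{equation}

For a discrete cocompact subgroup $\G\subset\PGL_2(F_x)$, the quotient
$\G\bs\Omega_x$ is a smooth projective curve over $F_x$, whose set of
$F_x^\alg$-points is $\G\bs\Omega_x(F_x^\alg)$. If $\G$ preserves the colors, then
the genus $g$ of this curve is the first Betti number of the finite graph
$\G\bs\cT_x$; see \cite{Mum} and \cite[Prop. 3.2]{Kur}. That is,
\begin{equation}\label{eqBetti}
g-1=\#\{\text{edges of }\G\bs\cT_x\}-\#\{\text{vertices of }\G\bs\cT_x\}.
\end{equation}


\section{Modular curves of $\cD$-elliptic sheaves}

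This section collects known facts.

\subsection{The curves and their Atkin-Lehner involutions}
Let $R$ be a non-empty finite set of finite places, of even cardinality, and let $D$
be the quaternion algebra over $F$ ramified exactly at $R$. We write $X^R$ for the
generic fibre of the associated coarse moduli scheme of $\cD$-elliptic sheaves with
pole $\infty$, where the order $\cD\subset D$ is maximal at all finite places. This
curve carries commuting \textit{Atkin-Lehner involutions} $w_z$, $z\in R$, defined
over $F$. The definitions are in \cite{Spiess} and \cite[\S3]{Pap}; all we need
from them is contained in Theorems \ref{thmGood} and \ref{thmUnif}. We fix $y\in R$
and put $X^{(y)}=X^R/w_y$.

\begin{thm}[{\cite{LRS}, \cite[\S4.3]{Spiess}}]\label{thmGood}
The curve $X^R$ is smooth, projective and geometrically irreducible, and it has
good reduction outside $R\cup\infty$.
\end{thm}

\subsection{Uniformization theorems}
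Given $x\in R$, let $B$ be the quaternion algebra ramified exactly at
$(R-x)\cup\infty$. Choose a maximal $A$-order $\fD\subset B$, identify
$\fD\otimes_A\cO_x$ with $\M_2(\cO_x)$, and set $\fD^x=\fD[\wp_x^{-1}]$. Define
$$
\G^x=\text{the image of }\{\gamma\in\fD^x\mid\Nr(\gamma)\in\F_q^\times\}
\text{ in }\PGL_2(F_x).
$$
This group is discrete and cocompact. For each $z\in R$ there is
$\gamma_z\in\fD^x$ with $\Nr(\gamma_z)\in\F_q^\times\wp_z$ \cite[(34.8)]{Reiner}.
The images of the $\gamma_z$ in $\PGL_2(F_x)$ normalize $\G^x$, and modulo $\G^x$
they commute and have order $2$.

\begin{thm}\label{thmUnif}\hfill
\begin{enumerate}
\item The curve $X^R_{F_\infty}$ is the quotient of $\Omega_\infty$ by a discrete
cocompact subgroup of $\PGL_2(F_\infty)$.
\item For $x\in R$, the curve $X^R_{F_x}$ is the quadratic twist of
$\G^x\bs\Omega_x$ by the involution $\gamma_x$ and the extension $F_x^{(2)}/F_x$.
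For each $z\in R$, the involution $w_z$ is induced by $\gamma_z$.
\end{enumerate}
\end{thm}

Part (1) is due to Blum and Stuhler \cite[Thm. 4.4.11]{BS}. Part (2) is due to
Hausberger \cite[Thm. 8.1]{Haus}; for the involutions see \cite[\S4.6]{Spiess}.

Put $\Delta^x=\G^x\cup\gamma_y\G^x$. By (2), the curve $X^{(y)}_{F_x}$ is the twist
of $\Delta^x\bs\Omega_x$ by $\gamma_x$ and $F_x^{(2)}/F_x$. Thus
$X^{(y)}(F_x^\alg)=\Delta^x\bs\Omega_x(F_x^\alg)$, and
$\sigma\in\Aut(F_x^\alg/F_x)$ acts on this set by
\begin{equation}\label{eqTwist}
[\tau]\mapsto
\begin{cases}
[\sigma\tau] & \text{if $\sigma$ is trivial on $F_x^{(2)}$},\\
[\gamma_x\sigma\tau] & \text{otherwise}.
\end{cases}
\end{equation}

Finally, we restate the mass formula on the tree. The ring $A[\wp_x^{-1}]$ is
principal and $B$ splits at $x$, so by strong approximation all right ideals of
$\fD^x$ are principal \cite[Ch. III, \S\S4--5]{Vig}. The right ideal classes of $\fD$
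are therefore indexed by
$$
(\fD^x)^\times\bs\GL_2(F_x)/\GL_2(\cO_x)
=(\G^x\cup\gamma_x\G^x)\bs\{\text{vertices of }\cT_x\},
$$
and the groups $\fD_i^\times/\F_q^\times$ are the corresponding vertex stabilizers.
As $\G^x$ preserves the colors and $\gamma_x$ exchanges them, (\ref{eqMass}) becomes
\begin{equation}\label{eqM}
\sum_{v\,\in\,\G^x\bs\{\text{black vertices}\}}\frac{1}{\#\G^x_v}=M,
\qquad\text{where}\quad M:=\frac{1}{q^2-1}\prod_{z\in R-x}(q_z-1).
\end{equation}
Here and below, a subscript $v$ denotes the stabilizer of $v$.


\section{Main results}

Throughout this section $q$ is odd and every place in $R$ has even degree.

\begin{prop}\label{propExist}
The curve $X^{(y)}$ has an $F_x$-rational divisor of degree $1$ if $x\notin R-y$, and
one of degree $2$ if $x\in R-y$.
\end{prop}
\begin{proof}
A point over $F_x^{(n)}$ gives an $F_x$-rational divisor of degree $n$. So for
$x\notin R-y$ it suffices to find such points for all large $n$. If
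$x\notin R\cup\infty$, they exist already on $X^R$, by Theorem \ref{thmGood}, the
Weil bound and Hensel's lemma. If $x=\infty$ or $x=y$, then Theorem \ref{thmUnif}
provides a map $\Omega_x\to X^{(y)}_{F_x}$ defined over $F_x$ (for $x=y$ the twist is
trivial, since $\gamma_y\in\Delta^y$), and $\Omega_x(F_x^{(n)})\neq\emptyset$ for
$n\geq2$. If $x\in R-y$, there is such a map over $F_x^{(2)}$, and it gives a point
over $F_x^{(2)}$.
\end{proof}

Now fix $x\in R-y$, and abbreviate
$$
\G=\G^x,\qquad \Delta=\Delta^x,\qquad \cT=\cT_x,\qquad
\eps=\left(\frac{\wp_y}{\fp_x}\right).
$$
Every element of $\Delta$ is represented by some $\gamma\in\fD^x$ with norm in
$\F_q^\times$ if the element lies in $\G$, and in $\F_q^\times\wp_y$ if it does not.
These norms are units at $x$, so $\Delta$ preserves the colors.

\begin{lem}\label{lemStab}
For every vertex $v$ of $\cT$ we have $\G_v=1$, and so $\#\Delta_v\leq2$. If
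$\Delta_v\neq1$, then $\Delta_v$ fixes exactly $1+\eps$ of the edges at $v$.
\end{lem}
\begin{proof}
Let $v=[L]$, and represent a non-trivial element of $\Delta_v$ by $\gamma$ as above.
Put $t=\Tr(\gamma)$ and $n=\Nr(\gamma)$. Since $n$ is a unit at $x$, we have
$\gamma L=L$, and hence $t\in A[\wp_x^{-1}]\cap\cO_x=A$. For $z\in\{\infty,y\}$, the
element $\gamma$ is non-central in the division algebra $B\otimes F_z$, so
$f(X)=X^2-tX+n$ is irreducible over $F_z$. Its two roots then have the same
valuation, which gives $2\,\ord_z(t)\geq\ord_z(n)$. In other words,
$$
2\deg(t)\leq\deg(n)\qquad\text{and}\qquad 2\,\ord_y(t)\geq\ord_y(n).
$$

If $n\in\F_q^\times$, then $t\in\F_q$, and $f$ has a root in $\F_{q^2}$. This is
impossible, because $\deg(y)$ is even and so $\F_{q^2}\subset F_y$. Hence $\G_v=1$.

Therefore $n=-c\wp_y$ with $c\in\F_q^\times$. Now $t$ is divisible by $\wp_y$ and has
smaller degree, so $t=0$. Thus $\gamma$ acts on $L\otimes\F_x$ with the separable
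characteristic polynomial $X^2-c\wp_y$. As $\deg(x)$ is even, $c$ is a square in
$\F_x$. So $\gamma$ has two eigenlines if $\eps=1$, and none if $\eps=-1$.
\end{proof}

\begin{prop}\label{propGenus}
The genus $g$ of $X^{(y)}$ is even if and only if $R=\{x,y\}$, $\eps=-1$ and
$4\nmid\deg(y)$.
\end{prop}
\begin{proof}
Twisting does not change the genus, so we may apply (\ref{eqBetti}) to the graph
$\Delta\bs\cT$. This graph has an even number of vertices, because $\gamma_x$ acts on
it and exchanges the colors. Hence $g-1$ has the parity of the number of edges. We
count each edge at its black end.

Suppose that $a$ black vertices of $\Delta\bs\cT$ come from vertices of $\cT$ with
trivial stabilizer, and $b$ from vertices with stabilizer of order $2$. A vertex of
the first kind has $q_x+1$ edges, and two preimages in $\G\bs\cT$. By Lemma
\ref{lemStab}, a vertex of the second kind has
$\frac12\bigl((q_x+1)+(1+\eps)\bigr)$ edges, and one preimage. Since $\G$ acts freely,
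(\ref{eqM}) says that $2a+b=M$. Using $q_x\equiv1\pmod 4$, we get
$$
g-1\equiv a(q_x+1)+b\,\frac{q_x+2+\eps}{2}\equiv M\cdot\frac{3+\eps}{2}\pmod 2.
$$
So $g$ is even if and only if $\eps=-1$ and $M$ is odd. Finally,
$$
M=\bigl(1+q^2+\dots+q^{\deg(y)-2}\bigr)\prod_{z\in R-\{x,y\}}(q_z-1)
$$
is odd if and only if the product is empty and $\deg(y)/2$ is odd.
\end{proof}

\begin{prop}\label{propNoOdd}
If $\eps=-1$, then every $F_x$-rational divisor on $X^{(y)}$ has even degree.
\end{prop}
\begin{proof}
Otherwise $X^{(y)}_{F_x}$ has a closed point of odd degree, so some
$[\tau]\in\Delta\bs\Omega_x(F_x^\alg)$ is rational over an extension $K/F_x$ of odd
degree. The field $K'=KF_x^{(2)}$ is quadratic and unramified over $K$. By
(\ref{eqTwist}), for each $\sigma\in\Aut(F_x^\alg/K)$ we can write
$\sigma\tau=\delta_\sigma\tau$, with $\delta_\sigma\in\Delta$ if $\sigma$ is trivial
on $K'$, and $\delta_\sigma\in\gamma_x\Delta$ otherwise. Every $\delta_\sigma$ fixes
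$\rho(\tau)$, because $\rho(\sigma\tau)=\rho(\tau)$.

First take $\sigma$ non-trivial on $K'$. Then $\delta_\sigma$ exchanges the colors,
so $\rho(\tau)$ is the midpoint of an edge. Next take any $\sigma$ trivial on $K'$.
Then $\delta_\sigma\in\Delta$ fixes this edge and its two ends, so
$\delta_\sigma=1$ by Lemma \ref{lemStab}, and $\sigma\tau=\tau$. It follows that
$K'(\tau)/K'$ is purely inseparable, and hence of odd degree. Each step of the tower
$F_x\subset K\subset K'\subset K'(\tau)$ now has odd ramification index, which
contradicts (\ref{eqMid}).
\end{proof}

\begin{thm}[{Papikian \cite[Thm. 4.5]{Pap}}]\label{thmMain}
Let $q$ be odd, let every place in $R$ have even degree, and let $y\in R$. Suppose
that
\begin{enumerate}
\item $R=\{x,y\}$ has two elements,
\item $\left(\frac{\wp_y}{\fp_x}\right)=-1$, and
\item $4\nmid\deg(y)$.
\end{enumerate}
Then $X^{(y)}$ is deficient at $x$ and at no other place, and its Jacobian is odd. In
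every other case $X^{(y)}$ has no deficient place, and its Jacobian is even.
\end{thm}
\begin{proof}
By Proposition \ref{propGenus}, the number $g-1$ is odd exactly when (1)--(3) hold.
If $g-1$ is even, no place is deficient, by Proposition \ref{propExist}. If (1)--(3)
hold, the same proposition shows that no place other than $x$ is deficient, and $x$
is deficient by Proposition \ref{propNoOdd}. Theorem \ref{thmPS} gives the parity of
the Jacobian.
\end{proof}

As in \cite{Pap}, one obtains infinitely many odd Jacobians. Given $y$ with
$\deg(y)\equiv2\pmod4$, Chebotarev's theorem provides infinitely many places $x$
which split in $\F_{q^2}(T)$ and are inert in $F(\sqrt{\wp_y})$. Each of them has even
degree, and $R=\{x,y\}$ satisfies (1)--(3).

\begin{rem}
In the smallest case, $\deg(x)=\deg(y)=2$ and $\eps=-1$, we have $M=1$, so $a=0$ and
$b=1$. The graph $\Delta\bs\cT$ consists of two vertices joined by $(q^2+1)/2$ edges,
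and $g=(q^2-1)/2$. This agrees with the dimension found at the end of \cite{Pap},
where the finiteness of the Tate-Shafarevich group in this case is treated by a
separate argument with $L$-functions.
\end{rem}


\begin{thebibliography}{99}

\bibitem{BS} A. Blum and U. Stuhler, \textit{Drinfeld modules and elliptic sheaves},
in: Vector bundles on curves -- new directions, Lecture Notes in Math. 1649,
Springer, 1997.

\bibitem{BC} J.-F. Boutot and H. Carayol, \textit{Uniformisation $p$-adique des
courbes de Shimura: les th\'eor\`emes de \v{C}erednik et de Drinfeld}, Ast\'erisque
\textbf{196--197} (1991), 45--158.

\bibitem{Cor} G. Cornelissen, \textit{The $2$-primary class group of certain
hyperelliptic curves}, J. Number Theory \textbf{91} (2001), 174--185.

\bibitem{DvG} M. Denert and J. Van Geel, \textit{The class number of hereditary
orders in non-Eichler algebras over global function fields}, Math. Ann. \textbf{282}
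(1988), 379--393.

\bibitem{Haus} T. Hausberger, \textit{Uniformisation des vari\'et\'es de
Laumon-Rapoport-Stuhler et conjecture de Drinfeld-Carayol}, Ann. Inst. Fourier
\textbf{55} (2005), 1285--1371.

\bibitem{JL} B. Jordan and R. Livn\'e, \textit{Local diophantine properties of
Shimura curves}, Math. Ann. \textbf{270} (1985), 235--248.

\bibitem{JL3} B. Jordan and R. Livn\'e, \textit{On Atkin-Lehner quotients of Shimura
curves}, Bull. London Math. Soc. \textbf{31} (1999), 681--685.

\bibitem{Kur} A. Kurihara, \textit{On some examples of equations defining Shimura
curves and the Mumford uniformization}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
\textbf{25} (1979), 277--300.

\bibitem{LRS} G. Laumon, M. Rapoport and U. Stuhler, \textit{$\cD$-elliptic sheaves
and the Langlands correspondence}, Invent. Math. \textbf{113} (1993), 217--338.

\bibitem{Mum} D. Mumford, \textit{An analytic construction of degenerating curves
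over complete local rings}, Compositio Math. \textbf{24} (1972), 129--174.

\bibitem{PapGenus} M. Papikian, \textit{Genus formula for modular curves of
$\cD$-elliptic sheaves}, Arch. Math. \textbf{92} (2009), 237--250.

\bibitem{PapHE} M. Papikian, \textit{On hyperelliptic modular curves over function
fields}, Arch. Math. \textbf{92} (2009), 291--302.

\bibitem{PapLoc} M. Papikian, \textit{Local diophantine properties of modular curves
of $\cD$-elliptic sheaves}, arXiv:1006.3237.

\bibitem{Pap} M. Papikian, \textit{$\cD$-elliptic sheaves and odd Jacobians},
arXiv:1103.5833.

\bibitem{PS} B. Poonen and M. Stoll, \textit{The Cassels-Tate pairing on polarized
abelian varieties}, Ann. of Math. \textbf{150} (1999), 1109--1149.

\bibitem{Reiner} I. Reiner, \textit{Maximal orders}, Academic Press, 1975.

\bibitem{Serre} J.-P. Serre, \textit{Trees}, Springer, 1980.

\bibitem{Spiess} M. Spie{\ss}, \textit{Twists of Drinfeld-Stuhler modular varieties},
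Doc. Math., Extra Volume: Andrei A. Suslin's Sixtieth Birthday (2010), 595--654.

\bibitem{Vig} M.-F. Vign\'eras, \textit{Arithm\'etique des alg\`ebres de quaternions},
Lecture Notes in Math. 800, Springer, 1980.

\bibitem{WY} F.-T. Wei and C.-F. Yu, \textit{Mass formula of division algebras over
global function fields}, arXiv:1102.5465.

\end{thebibliography}

\end{document}
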